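# Sharp capacity asymptotics for noncoherent block fading with many receive antennas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gomez-Cuba found the growth exponent of the noncoherent SIMO block-fading capacity as the number of antennas $N$, the bandwidth $B$ and the coherence length $L$ grow polynomially together. We determine the capacity itself up to a factor $1+o(1)$, for arbitrary relative growth of these parameters. The formula extends to $M=o(\min(N,L))$ transmit antennas and is uniform in bandwidth and power. For every $M$ and $N$ and every $L\ge2$, we also determine the capacity up to absolute constants. This settles the MIMO scaling problem left open by Gomez-Cuba.

## 1. Model and previous results

There are $M$ transmit antennas, $N$ receive antennas and $B$ independent subcarriers. The coherence length is $L$ and the total average power is $P$. On one subcarrier and one block,
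$$Y=HX+Z,\qquad X\in\mathbb C^{M\times L}.$$
Here $H\in\mathbb C^{N\times M}$ and $Z\in\mathbb C^{N\times L}$ are independent and *standard*, meaning that their entries are i.i.d. $\mathcal{CN}(0,1)$. Neither terminal knows $H$, and there is no feedback. Logarithms are natural.

The function $c(\rho)=\sup\{I(X;Y):\mathbb E\|X\|_F^2\le\rho\}$ is concave and nondecreasing, with $c(0)=0$. The capacity per symbol time is therefore
$$C=\frac BL\,c(\rho),\qquad \rho=\frac{PL}{B}.\tag{1}$$
The channel depends on $X$ only through $X^*X$, so we may assume $M\le L$ throughout [3].

The best previous result I know of is Theorem 1 of Gomez-Cuba [1]. For $M=1$, fixed $P$, $B=\Theta(N^\epsilon)$ and $L=\Theta(N^\tau)$, it states
$$C=\Theta\big(N^{\min(\epsilon,(1+\tau)/2,1)}\big).$$
Its proof disregards logarithmic factors, so it determines the exponent only. It extends the fixed-$L$ result of [2] and leaves MIMO open. The sharper expansions at low SNR [4] and high SNR [5, 6] keep the numbers of antennas fixed. For large MIMO systems, [7] evaluates an achievable rate by the replica method.

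## 2. New results

Put
$$B_0=P\sqrt{NL},\qquad s=\sqrt{L/N},\qquad t=\frac{B_0}{MB},\qquad \ell=\log^+\frac B{B_0},\qquad k=\frac\ell L.$$
Define
$$d_s(\theta)=\int_0^\theta\frac{v\,dv}{1+sv},\qquad 
j_s(\theta)=\begin{cases}d_s(\theta),&0\le\theta\le1,\\[2pt] d_s(1/\theta)+\log\dfrac{\theta(\theta+s)}{1+s\theta},&\theta\ge1,\end{cases}$$
$$\Psi(s,t,k)=\sup_{\theta\ge t,\ \theta>0}\frac{\min\{d_s(\theta),\,j_s(\theta)+k\}}{\theta}.$$

**Theorem 1.** As $\min(N,L)/M\to\infty$, uniformly in $B\ge1$ and $P>0$,
$$C=(1+o(1))\,P\sqrt{NL}\;\Psi(s,t,k).\tag{2}$$

**Theorem 2.** Fix $M\le L$, let $N\to\infty$, and put $w=\rho\sqrt N$.

(a) If $w\to0$, then (2) holds.

(b) If $w\to\infty$ and $\rho$ is bounded, then $c(\rho)\sim M(2L-M)\log w$.

(c) If $w\to w_\infty\in(0,\infty)$, then $c(\rho)\to\sup I(Q;Q+\Gamma)$. The supremum is over random positive semidefinite $L\times L$ matrices $Q$ of rank at most $M$ with $\mathbb E\operatorname{tr}Q\le w_\infty$. The noise $\Gamma$ is independent and Hermitian, with density proportional to $e^{-\operatorname{tr}\Gamma^2/2}$.

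For fixed $M$ and $P$, Theorems 1 and 2 cover, up to passing to subsequences, every choice of $B$ and $L$ as $N\to\infty$.

**Theorem 3.** Let $m=\min(M,N,L)$. For all $M,N,B\ge1$, $L\ge2$ and $P>0$, with absolute implied constants,
$$C\asymp\begin{cases}mB\log\Big(1+\dfrac{NLP^2}{mB(mB+PL)}\Big),&mB\le B_0,\\[8pt] P\min\big\{N,\sqrt{N(L+\ell)}\big\},&mB\ge B_0.\end{cases}$$

For fixed $P$ and polynomial growth, the MIMO capacity is thus $\min(mB,\sqrt{NL},N)$ up to logarithms.

**Corollary 4 (the setting of [1]).** Let $M=1$ and fix $P$. Let $\log B/\log N\to\epsilon$ and $\log L/\log N\to\tau$, both finite. Then:

| Regime | $C\sim$ |
|---|---|
| $L$ fixed, $\epsilon<\frac12$ | $(1-\frac1{2L})(1-2\epsilon)B\log N$ |
| $L$ fixed, $\epsilon>\frac12$ | $\frac P2\sqrt{(2\epsilon-1)N\log N}$ |
| $\tau>0$, $\epsilon<\min(\frac{1+\tau}2,1)$ | $\min(1-\epsilon,\,1+\tau-2\epsilon)\,B\log N$ |
| $0<\tau<1$, $\epsilon>\frac{1+\tau}2$ | $\kappa P\sqrt{NL}$ |
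| $L/N\to\sigma^2\in(0,\infty)$, $\epsilon>1$ | $PN\sigma\max_\theta j_\sigma(\theta)/\theta$ |
| $L/N\to\infty$ | $B\log(1+PN/B)$ |

Here
$$\kappa=\max_{\theta\ge1}\frac{2\log\theta+1/(2\theta^2)}{\theta}\approx0.766.$$

The first three rows show that the $\Theta$ statement of [1] misses unbounded factors, although its exponent is right. In the fourth row, the optimized pilot rate formula of [1] has constant $\max_\theta\theta^{-1}\log(1+\theta^2/4)\approx0.402$, about 2.8 dB below capacity.

When $M$ is comparable to a growing $\min(N,L)$, we obtain the order of $C$ but not its leading constant.

**Methods and credit.** We use training [8], on–off signalling [9] and the duality bound [10]. Section 4 adapts known methods for spiked matrices and spherical integrals [11–14]. Formulas of the type $j_s$ are known for prescribed signal priors [14, 15]. The main new step is a converse over all inputs (Lemmas 7 and 8).

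## 3. Finite-size bounds

In per-block terms,
$$t=\frac{\rho}{Ms},\qquad \ell=\log^+\frac s\rho,\qquad \rho\sqrt{NL}=MLt.$$
Formula (2) reads $c(\rho)\sim\rho\sqrt{NL}\,\Psi$. We write $\|\cdot\|$ for the operator norm and $K$ for absolute constants.

Let $W_X$ be the law of $Y$ given $X$, and put $\Sigma=I+X^*X$ and $S=Y^*Y$. Then
$$\log\frac{dW_X}{dW_0}=\operatorname{tr}[(I-\Sigma^{-1})S]-N\log\det\Sigma.\tag{3}$$
Call the squared singular values $a_1,\dots,a_M$ of $X$ its *energies*. We have $D(W_X\|W_0)=\sum_i d(a_i)$, where
$$d(a)=N(a-\log(1+a))=Ld_s(a/s),\qquad \frac{Na^2}{2(1+a)}\le d(a)\le\frac{Na^2}2.\tag{4}$$
The function $d$ is convex, and $d(a)/a^2$ decreases.

With $\Delta=\Sigma'-\Sigma$, the symmetrized divergence between $W_X$ and $W_{X'}$ is $N\operatorname{tr}(\Sigma^{-1}\Delta\Sigma'^{-1}\Delta)$. Since $\Sigma,\Sigma'\succeq I$,
$$D(W_X\|W_{X'})\le N\|X^*X-X'^*X'\|_F^2.\tag{5}$$

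We also use the following standard estimate. If $G$ is standard of size $N\times r$ and $R$ is a fixed Hermitian matrix, then with probability at least $1-2e^{-y}$,
$$\|G^*RG-(\operatorname{tr}R)I_r\|\le K\big(\sqrt{r+y}\,\|R\|_F+(r+y)\|R\|\big).\tag{6}$$
It follows from Bernstein's inequality for each quadratic form and a union bound over a $1/4$-net of size $9^{2r}$; see [17].

**Lemma 5 (two upper bounds).** With $m=\min(M,N)$,
$$c(\rho)\le mL\log\Big(1+\frac{N\rho}{mL}\Big)\le N\rho,\tag{7}$$
$$c(\rho)\le ML\big(\log(1+t^2)+4\big)\qquad\text{if }t\ge1.\tag{8}$$

*Proof.* Reveal $H$ to the receiver. A column of $X$ with second-moment matrix $A$ contributes at most
$$\mathbb E\log\det(I+HAH^*)\le m\log(1+N\operatorname{tr}A/m),$$
because $HAH^*$ has rank at most $m$. Jensen's inequality over the columns gives (7).

For (8), let $X'=X+\Xi$, where $\Xi$ is independent with i.i.d. $\mathcal{CN}(0,v)$ entries and $v=M/(N\rho)$. Then
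$$I(X;Y)\le I(X;X')+I(X;Y\mid X')\le ML\log(1+t^2)+\mathbb E D(W_X\|W_{X'}).$$
By (5), the last term is at most
$$N\,\mathbb E\|X^*\Xi+\Xi^*X+\Xi^*\Xi\|_F^2\le N\big(2Lv\rho+ML(M+L)v^2\big)\le 2ML(1+t^{-2}).\qquad∎$$

**Lemma 6 (two lower bounds).**

(a) For $1\le r\le\min(M,N,L-1)$, $a>0$ and $0<\delta<1$,
$$c(ra)\ge r(L-r)\log\Big(1+\frac{(N-r+\frac12)\,\delta(1-\delta)a^2}{L(1+\delta a)+ra}\Big).\tag{9}$$
In particular, if also $r\le(N+1)/2$, then
$$c(ra)\ge r(L-r)\log\Big(1+\frac{Na^2}{12L(1+a)}\Big).\tag{10}$$

(b) Let $a\ge\rho$, and send $X=\sqrt a\,u^*$ from one antenna, with $u$ a random unit vector. Let $\bar W$ be the law of the output $Y$. Put $\imath_0=\log\frac{dW_X}{dW_0}(Y)$ and $\imath=\log\frac{dW_X}{d\bar W}(Y)$. Then
$$c(\rho)\ge\frac\rho a\Big(\mathbb E\min\Big\{\imath_0,\ \imath+\log\frac a\rho\Big\}-\log2\Big).\tag{11}$$
Moreover, $\imath_0$ has mean $d(a)$ and variance $Na^2$, and
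$$c(\rho)\ge\frac\rho a\Big(\min\Big\{d(a),\log\frac a\rho\Big\}-\sqrt N\,a-\log2\Big).\tag{12}$$

*Proof.* (a) Following [8], send the pilot $\sqrt{\delta a}\,I_r$. Then send $L-r$ columns with i.i.d. $\mathcal{CN}(0,v)$ entries, where $v=(1-\delta)a/(L-r)$.

The entries of the MMSE channel estimate have variance $\delta a/(1+\delta a)$. Given the estimate, the noise plus the estimation-error term is white, is uncorrelated with the data, and has variance $1+rv/(1+\delta a)$. Bound the conditional entropy of each data column by the Gaussian entropy of its linear estimation error. This gives
$$I(X;Y)\ge(L-r)\,\mathbb E\log\det(I_r+\eta G^*G),\qquad \eta=\frac{v\delta a}{1+\delta a+rv},$$
with $G$ standard of size $N\times r$.

The function $x\mapsto\log(1+\eta e^x)$ is convex and increasing. Also, with $\psi$ the digamma function,
$$\mathbb E\log\det G^*G=\sum_{i=0}^{r-1}\psi(N-i)\ge r\log(N-r+\tfrac12).$$
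Jensen's inequality gives (9), and $\delta=1/2$ gives (10).

(b) Send $X$ with probability $p=\rho/a$, and send $0$ otherwise. Drop the nonnegative contribution of the input $0$. The mutual information is then at least
$$-p\,\mathbb E\log\big((1-p)e^{-\imath_0}+pe^{-\imath}\big),$$
which gives (11). By (3), $\imath_0+N\log(1+a)$ is $a$ times a $\mathrm{Gamma}(N,1)$ variable. Taking $u$ deterministic makes $\imath=0$ and gives (12). ∎

For $a\in[0,\infty)^M$, the *isotropic input* is $X=\operatorname{diag}(\sqrt{a_i})\,U^*$, where $U$ is a uniformly random $L\times M$ matrix with orthonormal columns. Let $\bar W_a$ be its output law and $J(a)$ its mutual information. By unitary invariance, $J(a)=D(W_X\|\bar W_a)$ for every $X$ with energies $a$.

Write $J_1$ for the case $M=1$. It is nondecreasing, because rescaling the output and adding noise simulates any smaller energy.

**Lemma 7 (near subadditivity).** With $\Lambda=K(1+s)\sqrt{NL}$,
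$$|J(a)-J(a')|\le\Lambda\|a-a'\|_1,\tag{13}$$
$$J(a)\le\sum_iJ_1(a_i)+\Lambda\sqrt{M/L}\,\|a\|_1.\tag{14}$$

*Proof.* Write $Y=G\Sigma^{1/2}$, with $G$ standard and $\Sigma=I+\sum_i a_iu_iu_i^*$. Put $v_i=\log(1+a_i)$. If $p_a$ is the density of $\bar W_a$, then
$$J(a)=-\mathbb E\log p_a(Y)-N\sum_iv_i-NL\log(\pi e).$$
We differentiate in $v_i$ under the expectation. This is allowed because $\log p_a(Y)$ and the derivatives involved are $O(1+\|Y\|_F^2)$, locally uniformly in $a$.

The explicit dependence of $p_a$ on $a$ contributes zero, since a score has mean zero. As a function of $S$, $\log p_a$ has gradient $-\Omega$, where $\Omega=\mathbb E[\Sigma^{-1}\mid Y]$. Also $\partial S/\partial v_i=\frac12(u_iu_i^*S+Su_iu_i^*)$. Hence
$$\frac{\partial J}{\partial v_i}=\mathbb E\operatorname{Re}\,u_i^*(S\Omega-NI)u_i.$$

The posterior law of $\Sigma$ is invariant under conjugation by every unitary that commutes with $S$. So $\Omega$ commutes with $S$, and
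$$S\Omega=\mathbb E[S^{1/2}\Sigma^{-1}S^{1/2}\mid Y].$$
The Hermitian matrix $S^{1/2}\Sigma^{-1}S^{1/2}$ has the same spectrum as $\Sigma^{-1/2}S\Sigma^{-1/2}=G^*G$. By Jensen's inequality and (6),
$$|\partial J/\partial v_i|\le\mathbb E\|G^*G-NI\|\le\Lambda.$$
Since $|v_i-v_i'|\le|a_i-a_i'|$, this proves (13).

For (14), let $X$ instead have independent rows $x_i$, uniform on the spheres of radius $\sqrt{a_i}$. In the $i$-th term of the chain rule, reveal all other rows of $X$ and all other columns of $H$. These are independent of $x_i$, so
$$I(X;Y)\le\sum_iJ_1(a_i).$$
Let $a'$ be the random energies of this $X$. The law of $X^*X$ is unitarily invariant, so
$$I(X;Y)\ge I(X;Y\mid a')=\mathbb EJ(a').$$
Sort both vectors. The Hoffman–Wielandt inequality gives
$$\mathbb E\|a'-a\|_2^2\le\mathbb E\|XX^*-\operatorname{diag}(a)\|_F^2=\sum_{i\ne i'}\frac{a_ia_{i'}}L\le\frac{\|a\|_1^2}L.$$
Thus $\mathbb E\|a'-a\|_1\le\sqrt{M/L}\,\|a\|_1$, and (13) finishes the proof. ∎

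**Lemma 8 (converse).** Put $\chi(a)=\ell+1+\log(2M)+2\log(1+d(a))$. For every input with $\mathbb E\|X\|_F^2\le\rho$ and energies $a_i$,
$$I(X;Y)\le\rho\Big(\frac1s+\Lambda\sqrt{M/L}\Big)+\mathbb E\sum_i\min\{d(a_i),\,J_1(a_i)+\chi(a_i)\}.\tag{15}$$
Moreover, if $\alpha>0$ and $\gamma=d(\alpha)\ge\ell$, then
$$c(\rho)\le\rho\Big(\frac1s+\Lambda+\frac{\gamma+5+\log(2M)+2\log(1+\gamma)}{\alpha}\Big).\tag{16}$$

*Proof.* We first bound the cost of lowering energies. Let $X^*X=\sum a_iu_iu_i^*$ with orthonormal $u_i$. Let $0\le b_i\le a_i$, and choose $X'$ with $X'^*X'=\sum b_iu_iu_i^*$.

By (3), $f=\log(d\bar W_b/dW_0)$ is the logarithm of an average of exponentials of convex functions of $Y$. Hence $f$ is convex. An output for $X$ is distributed as an output for $X'$ plus an independent centered Gaussian matrix. Therefore $\int f\,dW_X\ge\int f\,dW_{X'}$, and
$$D(W_X\|\bar W_b)=\sum_id(a_i)-\int f\,dW_X\le J(b)+\sum_i\big(d(a_i)-d(b_i)\big).$$

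Next we build a reference law. Put $p=e^{-\ell}/(2M)$. Let $b_1,\dots,b_M$ be independent, equal to $0$ with probability $1-p$ and to $d^{-1}(n)$ with probability $p/(n(n+1))$ for $n\ge1$. Let $q=\mathbb E\bar W_b$. Then $I(X;Y)\le\mathbb ED(W_X\|q)$.

Given $X$ and any index set $\mathcal S$, take $b_i=d^{-1}(\lfloor d(a_i)\rfloor)$ on $\mathcal S$ and $b_i=0$ elsewhere. Use $q\ge\Pr(b)\bar W_b$ and $-M\log(1-p)\le e^{-\ell}\le\rho/s$. This gives
$$D(W_X\|q)\le\frac\rho s+J(b)+\sum_{i\notin\mathcal S}d(a_i)+\sum_{i\in\mathcal S}\chi(a_i).$$
Apply (14) and the monotonicity of $J_1$, and choose the best $\mathcal S$. This proves (15).

For (16), use $J(b)\le\Lambda\|a\|_1$ and $\mathcal S=\{i:a_i>\alpha\}$. For $a\le\alpha$, convexity gives $d(a)\le\gamma a/\alpha$. For $a>\alpha$, we have $d(a)\le\gamma(a/\alpha)^2$, so
$$\chi(a)\le\gamma+1+\log(2M)+2\log(1+\gamma)+4\log(a/\alpha).$$
This is at most $a/\alpha$ times the numerator in (16). ∎

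## 4. The information density of an isotropic input

We use one classical limit theorem. It is due to Marchenko–Pastur for $\sigma>0$ and Bai–Yin for $\sigma=0$; see [16, §6.2] for the complex case, including the largest eigenvalue.

**Fact.** Let $Z$ be standard of size $N\times n$, with $n\to\infty$ and $n/N\to\sigma^2\in[0,\infty)$. In probability, the largest eigenvalue of $(Z^*Z-NI)/\sqrt{Nn}$ tends to $2+\sigma$, and its empirical spectral law tends to a compactly supported law $\nu_\sigma$. This is the standardized Marchenko–Pastur law, or the semicircle law if $\sigma=0$. With $x_\vartheta=\vartheta+1/\vartheta+\sigma$, its Cauchy transform is
$$\int\frac{d\nu_\sigma(y)}{x_\vartheta-y}=\frac1{\vartheta+\sigma}\qquad(\vartheta>1).\tag{17}$$

It follows that
$$\int\log(x_\vartheta-y)\,d\nu_\sigma(y)=\log(\vartheta+\sigma)+d_\sigma(1/\vartheta).\tag{18}$$
Indeed, both sides have derivative $(1-\vartheta^{-2})/(\vartheta+\sigma)$, and their difference vanishes at infinity.

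**Proposition 9.** Let $L\to\infty$, $s\to\sigma\in[0,\infty)$ and $r=o(L)$. Fix $\theta>1$. Let $\imath$ be the information density of the isotropic input with $r$ energies equal to $a=s\theta$. Then
$$\mathbb E\big(j_\sigma(\theta)-\imath/(rL)\big)^+\to0.$$
If $r=1$, then $\imath/L\to j_\sigma(\theta)$ in mean. In particular, $J_1(s\theta)/L\to j_\sigma(\theta)$.

*Proof.* By invariance, take $U$ to consist of the first $r$ coordinate vectors. Then $Y=[\sqrt{1+a}\,G,\ Z']$, with $G$ and $Z'$ independent and standard. Put
$$T=\frac{S-NI}{\sqrt{NL}},\qquad \beta=\frac\theta{1+s\theta}\to\beta_\infty=\frac{\theta}{1+\sigma\theta}.$$
By (3), with $V$ a uniformly random $L\times r$ matrix with orthonormal columns,
$$\imath=L\beta\operatorname{tr}U^*TU-\log\mathbb E_V\,e^{L\beta\operatorname{tr}V^*TV}.\tag{19}$$

*Step 1: preliminary estimates.* We have
$$\|S-NI\|\le(1+a)\|\Sigma^{-1/2}S\Sigma^{-1/2}-NI\|+Na,$$
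so (6) gives $\mathbb E\|T\|^2=O(1)$. Since $|\imath|\le2rL\beta\|T\|$, the variables $\imath/(rL)$ are uniformly integrable. It therefore suffices to argue in probability.

The variable $r^{-1}\operatorname{tr}U^*TU$ has mean $\theta$ and variance $(1+a)^2/(rL)$, so it tends to $\theta$. Let $\lambda_1\ge\dots\ge\lambda_L$ be the eigenvalues of $T$. By the Fact and interlacing, their empirical law tends to $\nu_\sigma$, and $\lambda_{r+1}\le2+\sigma+o_P(1)$.

*Step 2: $\lambda_1\to x_\theta$.* Fix $\vartheta>1$, and put
$$x=\vartheta+1/\vartheta+s,\qquad z=N+x\sqrt{NL}=N(1+s\vartheta)(1+s/\vartheta).$$
With probability tending to one, $R=(zI-Z'Z'^*)^{-1}$ is positive definite. On that event, $\lambda_1<x$ if and only if $(1+a)G^*RG\prec I$.

By (17),
$$\begin{aligned}\operatorname{tr}R&=\frac{N-L+r}z+\operatorname{tr}(zI-Z'^*Z')^{-1}\\&=\frac{1-s^2}{(1+s\vartheta)(1+s/\vartheta)}+\frac s{\vartheta+s}+o_P(s)=\frac1{1+s\vartheta}+o_P(s).\end{aligned}$$
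Also $\|R\|=O_P((NL)^{-1/2})$ and $\|R\|_F^2\le N/z^2+L\|R\|^2=O_P(1/N)$. Apply (6) conditionally on $Z'$, with $y=\sqrt L$. In operator norm,
$$(1+a)G^*RG-I=\frac{s(\theta-\vartheta)}{1+s\vartheta}\,I+o_P(s).$$
Taking $\vartheta$ on either side of $\theta$ proves the claim.

*Step 3: the spherical integral.* If $u$ is uniform on the unit sphere of $\mathbb C^n$, then $(|u_h|^2)_h$ is uniform on the simplex. So for $\omega_1>\omega_2\ge\dots\ge\omega_n$ and i.i.d. unit exponentials $\xi_h$,
$$\mathbb E\,e^{\sum_h\omega_h|u_h|^2}=\frac{(n-1)!\,e^{\omega_1}}{\prod_{h\ge2}(\omega_1-\omega_h)}\Pr\Big(\sum_{h\ge2}\frac{\xi_h}{\omega_1-\omega_h}\le1\Big).\tag{20}$$
Define
$$\Phi(x)=\beta_\infty x-1-\log\beta_\infty-\int\log(x-y)\,d\nu_\sigma(y).$$
Since $\beta_\infty(x_\theta-\theta)=1$, formula (18) gives $\beta_\infty\theta-\Phi(x_\theta)=j_\sigma(\theta)$.

Fix $x>x_\theta$. Given the first $i-1$ columns of $V$, column $i$ is uniform on the sphere of a subspace of dimension $n=L-i+1$. The $h$-th eigenvalue of the compression of $T$ to this subspace is at most $\lambda_h$.

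On the event $\lambda_1<x$, raise these eigenvalues to $x,\lambda_2,\dots,\lambda_n$, and apply (20) with the probability bounded by $1$. The resulting bound on the conditional exponential moment does not depend on the earlier columns. By Stirling's formula and Steps 1 and 2, its logarithm is $L(\Phi(x)+o_P(1))$, uniformly in $i\le r$. Multiply over $i$, insert the product in (19), and let $x\downarrow x_\theta$. This proves the first assertion.

For $r=1$, use (20) exactly, with $\omega_h=L\beta\lambda_h$. Here $\lambda_1-\lambda_2$ stays bounded away from zero in probability. By Markov's inequality and (17), the probability in (20) is at least
$$1-\frac1{L\beta}\sum_{h\ge2}\frac1{\lambda_1-\lambda_h}\ \longrightarrow\ \frac{\theta^2-1}{\theta(\theta+\sigma)}>0.$$
The logarithm of the integral is therefore $L(\Phi(x_\theta)+o_P(1))$. This proves the second assertion. ∎

## 5. Proof of Theorem 1

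**Lemma 10.** We have $0\le j_\sigma\le d_\sigma$. The function $\Psi$ is positive and continuous on $[0,\infty)^3$. The function $t\mapsto t\Psi(\sigma,t,0)$ is a nondecreasing concave majorant of $j_\sigma$.

*Proof.* For $\theta\ge1$,
$$j_\sigma'(\theta)=\frac{\sigma\theta^3+2\theta^2-1}{\theta^2(1+\sigma\theta)(\theta+\sigma)}=d_\sigma'(\theta)-\frac{(\theta^2-1)^2}{\theta^2(1+\sigma\theta)(\theta+\sigma)}.$$
So $j_\sigma$ is increasing, continuously differentiable, and at most $d_\sigma$. Positivity of $\Psi$ is clear. Continuity follows from $d_\sigma(\theta)\le\theta^2/2$ and the bound $j_\sigma(\theta)\le1+2\log\theta$ for $\theta\ge1$.

For $y>0$ and $\theta\ge1$, the equation $j_\sigma'(\theta)=y$ reads
$$y\sigma\theta^4+\big(y(1+\sigma^2)-\sigma\big)\theta^3+(y\sigma-2)\theta^2+1=0.$$
By Descartes' rule of signs it has at most two positive roots. Moreover, $j_\sigma'$ increases on $[0,1]$ and just beyond $1$, and it tends to $0$ at infinity. Hence $j_\sigma'$ first increases and then decreases.

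Thus $j_\sigma$ is convex and then concave. Consequently $j_\sigma(\theta)/\theta$ increases up to a point $\theta_0$ in the concave part and decreases afterwards. The function $t\Psi(\sigma,t,0)$ equals the tangent line through the origin for $t\le\theta_0$, and equals $j_\sigma(t)$ for $t\ge\theta_0$. ∎

It suffices to prove (2) along sequences on which $s,t,k$ converge in $[0,\infty]$. Call the limits $\sigma,t_\infty,k_\infty$. There are four cases.

### Case A: $\sigma=\infty$

We show that $c(\rho)$ and $MLt\Psi$ are both asymptotic to $ML\log(1+t/s)$.

For $\theta\ge1$,
$$j_s(\theta)-\log\Big(1+\frac\theta s\Big)=\frac1{s\theta}-\log\Big(1+\frac1{s\theta}\Big)-\frac{\log(1+s/\theta)}{s^2},$$
which is $o(1/s)$ uniformly. So $j_s(\theta)\sim\log(1+\theta/s)$ uniformly in $\theta\ge1$. If $t\ge1$, then $k=0$ and the claim for $\Psi$ follows. If $t<1$, it follows from $d_s(1)\le\Psi\le1/s$.

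The upper bound on $c$ is (7). For the lower bound, apply (9) with $r=M$ and $a=s\max(1,t)\to\infty$. For each fixed $\delta$,
$$c(Ma)\ge(1-\delta-o(1))\,ML\log\big(1+\max(1,t)/s\big).$$
If $t<1$, use concavity in the form $c(\rho)\ge t\,c(Ms)$. Then let $\delta\to0$.

### Case B: $\sigma<\infty$ and $t_\infty=\infty$

Put $\phi(\theta)=\log\frac{\theta^2}{1+s\theta}$, so that $\phi(t)\to\infty$. Eventually $k=0$. On $[t,\infty)$ we have $j_s=\phi+o(1)$ uniformly, and $\phi(\theta)/\theta$ decreases. Hence $t\Psi\sim\phi(t)$.

Bounds (7) and (8) give $c(\rho)\le ML(\phi(t)+O(1))$. Bound (10) with $r=M$ gives $c(\rho)\ge M(L-M)(\phi(t)-\log12)$. So $c(\rho)\sim ML\phi(t)$, as required.

### Case C: $\sigma<\infty$ and $k_\infty=\infty$

This case uses only $N\to\infty$ and $M\le L$. Eventually $t\le1$. Define $\theta_*$ by $d_s(\theta_*)=k$. Then
$$\theta_*\to\infty,\qquad k\ge\frac{\theta_*^2}{2(1+s\theta_*)},\qquad\text{so}\qquad\log\theta_*=o(k).$$
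Since $d_s(\theta)/\theta$ increases and $j_s(\theta)\le1+2\log\theta$ for $\theta\ge1$,
$$k/\theta_*\le\Psi\le(k+1+2\log\theta_*)/\theta_*.$$
Thus $\Psi\sim k/\theta_*$. With $\alpha=s\theta_*$ we have $d(\alpha)=\ell$, and we must show $c(\rho)\sim\rho\ell/\alpha$.

The lower bound is (12) with $a=\alpha$. Indeed, $\log(\alpha/\rho)\ge\ell\to\infty$, and
$$\frac{\sqrt N\alpha}{\ell}\le\frac2{\sqrt L\,\theta_*}+\frac2{\sqrt N}\to0.$$

For the upper bound, suppose first that $\sigma>0$. Then $\alpha\to\infty$, so $\ell/\alpha\sim N$ and (7) suffices. If $\sigma=0$, then $k/\theta_*\to\infty$, so $1/s+\Lambda=o(\ell/\alpha)$. Also $\log(2M)=o(\ell)$. Now (16) with $\gamma=\ell$ gives the bound.

### Case D: all three limits are finite

Put $g=\min\{d_\sigma,\,j_\sigma+k_\infty\}$ and $\Psi_\infty=\Psi(\sigma,t_\infty,k_\infty)$. By Lemma 10, we must show
$$\frac{c(\rho)}{\rho\sqrt{NL}}\to\Psi_\infty.$$
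Since $\ell\le\log^+(1/t)$ and $L\to\infty$, at least one of $t_\infty$ and $k_\infty$ is zero.

*Achievability.* Fix $\theta>\max(1,t_\infty)$ and put $a=s\theta$. If $k_\infty=0$, concavity and Proposition 9 with $r=M$ give
$$c(\rho)\ge\frac\rho{Ma}\,c(Ma)\ge\rho\sqrt{NL}\Big(\frac{g(\theta)}\theta-o(1)\Big).$$
If $k_\infty>0$, apply (11) with $u$ uniform. We have $\imath_0/L\to d_\sigma(\theta)$ and $\imath/L\to j_\sigma(\theta)$ in mean, and $L^{-1}\log(a/\rho)\to k_\infty$. This gives the same final bound.

The function $g(\theta)/\theta$ is continuous and increases on $(0,1]$. Its supremum over the permitted $\theta$ is therefore $\Psi_\infty$.

*Converse.* Fix $\eta>0$. We claim that eventually, for all $\theta\ge0$,
$$\frac1L\min\{d(s\theta),\,J_1(s\theta)+\chi(s\theta)\}\le g(\theta)+\eta\theta.\tag{21}$$
Note that $\chi(s\theta)/L=k+O\big(L^{-1}\log(2L(1+\theta))\big)$. We check three ranges.

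- For $\theta\le1$, we have $g=d_\sigma$ and $|d_s(\theta)-d_\sigma(\theta)|\le|s-\sigma|\theta$.
- For $\theta\ge\theta_1$, with $\theta_1$ a large constant, (8) with one antenna gives $J_1(s\theta)/L\le\log(1+\theta^2)+4$. The left side of (21) is then at most $\eta\theta$.
- On $[1,\theta_1]$, apply Proposition 9 on a fine finite grid and use the monotonicity of $J_1$. This gives $J_1(s\theta)/L\le j_\sigma(\theta)+o(1)$ uniformly. Also $d_s\to d_\sigma$ uniformly there.

This proves (21). Put $\theta^{(i)}=a_i/s$, so that $\mathbb E\sum_i\theta^{(i)}\le Mt$. Since $M=o(L)$, inequalities (15) and (21) give, uniformly over inputs,
$$I(X;Y)\le L\,\mathbb E\sum_ig(\theta^{(i)})+(\eta+o(1))\,MLt.$$

If $t_\infty=0$, then $g(\theta)\le\theta\Psi_\infty$ for all $\theta$, so the first term is at most $MLt\Psi_\infty$. If $t_\infty>0$, then $g=j_\sigma$. Lemma 10 and Jensen's inequality then bound the first term by $MLt\,\Psi(\sigma,t,0)=MLt(\Psi_\infty+o(1))$. Letting $\eta\to0$ completes the proof. ∎

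## 6. Proofs of Theorem 2 and Corollary 4

**Part (a)** is Case C.

For the other parts, constants may depend on $M$ and $L$. Put $Q=\sqrt NX^*X$ and $T=(S-NI)/\sqrt N$. The statistic $T$ is sufficient, and
$$\mathbb E[T\mid Q]=Q,\qquad\mathbb E[\|T-Q\|_F^2\mid Q]=(\operatorname{tr}\Sigma)^2.$$

Let $\mathcal K$ be the set of positive semidefinite matrices of rank at most $M$ and trace at most $1$. Each such matrix is $R^*R$, with $R$ upper triangular of size $M\times L$ and with real diagonal. So $\mathcal K$ is a Lipschitz image of the unit ball of $\mathbb R^{n_0}$, where $n_0=M(2L-M)$. The map is bi-Lipschitz near any $R$ with positive diagonal. Hence the covering and packing numbers of $\mathcal K$ at scale $\delta\le1$ are of order $\delta^{-n_0}$.

**Part (b).** Let $n\ge0$ be the least integer with $\operatorname{tr}Q\le2^n$. Round $Q$ to a point $\hat Q$ of a $1$-net of $2^n\mathcal K$ with $O(2^{nn_0})$ points. By (5), $I(Q;Y)$ is at most $1$ plus the entropy of $(n,\hat Q)$.

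We have $\mathbb En\le1+\log_2(1+w)$, and the entropy of $n$ is at most $1+\log(1+\mathbb En)$. Therefore, for every $\rho$,
$$c(\rho)\le n_0\log(1+w)+O\big(1+\log\log(3+w)\big).\tag{22}$$

Conversely, take $Q$ uniform on a $(\log w)$-separated subset of $w\mathcal K$ whose size has order $(w/\log w)^{n_0}$. Here $\operatorname{tr}\Sigma\le L+\rho$ is bounded. By Chebyshev's inequality, nearest-neighbour decoding from $T$ has vanishing error probability. Fano's inequality gives $c(\rho)\ge(n_0-o(1))\log w$.

**Part (c).** We first reduce to bounded inputs. Replace $Q$ by $0$ on the event $\operatorname{tr}Q>A$, which has probability $p\le w/A$. Conditioning on the indicator of this event shows that the loss in mutual information is at most
$$h_2(p)+p\,c(\rho/p),$$
where $h_2$ is the binary entropy. By (22), the loss tends to $0$ as $A\to\infty$, uniformly in $N$. The proof of (22), and hence this reduction, also applies to the channel $Q\mapsto Q+\Gamma$.

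Now suppose that $Q_N\Rightarrow Q$, with all laws supported in one compact set. By (3), the log-likelihood ratio is affine in $T$. Its coefficients converge, uniformly on that set, to those of $\operatorname{tr}(TQ)-\frac12\operatorname{tr}Q^2$. This is the log-likelihood ratio of the limit channel.

The information densities therefore converge locally uniformly, and they are $O(1+\|T\|_F)$. By the central limit theorem, $(Q_N,T)\Rightarrow(Q,Q+\Gamma)$, with bounded second moments. Hence $I(Q_N;T)\to I(Q;Q+\Gamma)$.

Weakly convergent subsequences of nearly optimal bounded inputs give the upper limit in (c). The inputs $Q_N=\min(1,w/w_\infty)\,Q$ give the lower limit. ∎

**Proof of Corollary 4.**

- Row 1 is Theorem 2(b).
- In row 2, Case C applies with $\ell\sim(\epsilon-\frac12)\log N=o(N)$. Thus $\alpha\sim\sqrt{2\ell/N}$ and $C\sim P\sqrt{N\ell/2}$.
- In row 3, Cases A and B both give $C\sim B\log\min(t^2,t/s)$.
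- Rows 4 and 5 are Case D with $t_\infty=k_\infty=0$.
- Row 6 is Case A. ∎

## 7. Proof of Theorem 3

As before, assume $M\le L$. Put $a=\rho/m$. The condition $mB\le B_0$ is equivalent to $a\ge s$.

**The case $a\ge s$.** We must show $c(\rho)\asymp mL\log(1+y)$, where $y=Na^2/(L(1+a))$.

Take $r=\lceil m/2\rceil$. Then $r\le(N+1)/2$ and $L-r\ge L/3$, so (10) gives
$$c(\rho)\ge\tfrac1{72}\,mL\log(1+y).$$
If $a\ge1$, then $Na/L\le2y$, and (7) gives the upper bound. If $a<1$, then $L<N$, so $m=M$ and $t=a/s\ge1$. In that case $y\ge t^2/2$, and (8) gives the upper bound.

**The case $a\le s$.** We must show $c(\rho)\asymp\rho\sqrt{N\min(N,L+\ell)}$.

If $L+\ell\ge N$, the upper bound is (7). Otherwise $s\le1$, and we apply (16) with $\gamma=L+\ell$. Here $\alpha\ge\sqrt{2\gamma/N}$ and $M\le L\le\gamma$, so $c(\rho)\le K\rho\sqrt{N\gamma}$.

For the lower bound, concavity and the previous case give
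$$c(\rho)\ge\frac\rho{ms}\,c(ms)\ge\frac{\rho\sqrt{NL}}{72}\log\Big(1+\frac1{1+s}\Big)\ge\frac{\rho}{K}\sqrt{N\min(N,L)}.$$
Put $\gamma'=\min(N,\ell)$. If $\gamma'<50L$, then $\min(N,L+\ell)\le51\min(N,L)$, and we are done.

Otherwise $\gamma'\ge50L\ge100$. Take $a'=\sqrt{\gamma'/N}\in[s,1]$. Then $d(a')\ge\gamma'/4$ and $\log(a'/\rho)\ge\gamma'$. By (12),
$$c(\rho)\ge\frac\rho{a'}\Big(\frac{\gamma'}4-\sqrt{\gamma'}-\log2\Big)\ge\frac\rho8\sqrt{N\gamma'}.$$
Since $\min(N,L+\ell)\le2\gamma'$, the proof is complete. ∎
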